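\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Horowitz--Polchinski and Thirring\\ Beyond Large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horowitz-Polchinski (HP) backgrounds are described on the worldsheet by an $SU(2)_k$ non-abelian Thirring model with position dependent couplings. Chu and Kutasov obtained the corresponding spacetime Lagrangian to leading order in $1/k$. We compute the next order, including the four derivative terms, exactly in the fields. The result can be written compactly in terms of the leading order potential. We then show that, after the addition of one more operator, this Lagrangian is exact in $k$ through scaling dimension twelve. At $k=1$ this extends the HP effective action of the bosonic string by two orders beyond the known quartic terms. As an application, we compute the ratio of entropy to free energy of the HP solution at the Hagedorn temperature in $6+\epsilon$ dimensions, to next to leading order in $\epsilon$ and for all $k$.
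\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}
\label{intro}

In string theory on $\mathbb{R}^d\times\mathbb{S}^1$, a string wound once around the Euclidean time circle becomes light as the radius of the circle approaches the Hagedorn radius $R_H$. It gives rise to a field $\chi$ on $\mathbb{R}^d$, which interacts with the radion $\vp$, defined by $R=R_He^{\vp}$. Horowitz and Polchinski (HP) \cite{HP} found that for $d=3,4,5$ these two fields support normalizable, spherically symmetric solutions. The solutions are believed to describe self-gravitating strings, and are central to the discussion of the transition between strings and black holes (see e.g. \cite{CMW}).

The HP Lagrangian is the first term of an expansion in which $\vp$ and $\chi$ have scaling dimension two, and a derivative has dimension one. It has dimension six. The dimension eight terms were extracted from string amplitudes in \cite{BZ}, and are responsible for the existence of solutions slightly above $d=6$ \cite{BCK2} (see also \cite{BCK1,BW}). In $d=6+\epsilon$, each further order in this expansion is needed for one more order in $\epsilon$. To our knowledge, the Lagrangian has not been determined beyond dimension eight.

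A different approximation was introduced by Chu and Kutasov \cite{CK}. In the bosonic string, the vertex operators of $\vp$ and $\chi$ are bilinears in $SU(2)_L\times SU(2)_R$ currents of level $k=1$. If one lets $k$ be large, the effective Lagrangian can be found to all orders in the fields. In terms of three fields $\theta_i$, that couple to $J^i\bar J^i$ and are related to the HP fields by
\begin{equation}
\label{HPfields}
\theta_1=\theta_2=\frac{\chi}{\sqrt2}\ ,\qquad \theta_3=\vp\ ,
\end{equation}
it is $\sqrt g\,e^{-2\Phi}\cL_0$, where
\begin{align}
\label{L0}
\cL_0&=-\cR-4(\nabla\Phi)^2+\sum_i(\nabla\theta_i)^2+V\ ,\\
\label{V}
V&=\frac{2}{k\alpha'}\Big(\prod_i\cosh2\theta_i+\prod_i\sinh2\theta_i-\sum_i\cosh2\theta_i+2\Big)\ .
\end{align}
Its solutions were studied numerically in \cite{CK2}. Since the case of interest is $k=1$, one would like to know the corrections to \eqref{L0}, and how much of the large $k$ answer survives at small $k$. The symmetry analysis in \cite{CK} restricts the form of the finite $k$ potential, but leaves free coefficients starting at dimension ten.

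In this paper we address both questions. Our first result is the full $1/k$ correction to \eqref{L0},
\begin{equation}
\label{L1}
\cL_1=\alpha'\Big\{-\frac14\cR_{mnlr}\cR^{mnlr}-\frac14V^2+\cyc\Big[(\nabla\theta_1\cdot\nabla\theta_2)^2+\frac12\frac{\partial V}{\partial\theta_3}\,\nabla\theta_1\cdot\nabla\theta_2\Big]\Big\}\ ,
\end{equation}
where the sum runs over cyclic permutations of $(1,2,3)$. The Lagrangian $\cL_0+\cL_1$ holds for arbitrary $\theta_i$, with an error of relative order $1/k^2$.

Our second result concerns finite $k$. Define
\begin{equation}
\label{DL}
\Delta\cL=\alpha'\left(\frac2k-\frac{4\zeta(3)}{k^2}\right)\sum_{i<j}X_iX_j\ ,\qquad X_i=(\nabla\theta_i)^2+\frac12V\ .
\end{equation}
We will show that $\cL_0+\cL_1+\Delta\cL$ is the exact tree level Lagrangian through dimension twelve, for every $k$, including $k=1$. Both statements are up to field redefinitions.

Our derivation of \eqref{L1} starts from the order $\alpha'$ action of the bosonic string, in the form given by Marqu\'es and N\'u\~nez \cite{MN} and by Baron, Fern\'andez-Melgarejo, Marqu\'es and N\'u\~nez \cite{BFMN}. The latter paper reduces this action on a general background with constant generalized fluxes, and the same formalism was used for two loop $\beta$-functions in \cite{HR}. What we add here is the evaluation for the problem at hand, and the field redefinitions that bring the answer to the form \eqref{L1}. For constant couplings, two loop results for the Thirring model were obtained in \cite{GSSS,HLT}, and we will use those of \cite{GSSS} as a check. The observation that a two derivative action of this type also describes the enhanced symmetry point at $k=1$, to low order in the fields, was made in \cite{AGIMNR,CGIN}.

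The finite $k$ result is derived independently of this formalism. We compare to string amplitudes, as was done at quartic order in \cite{BZ}. Terms with five or six fields would seem to require five and six point functions. We avoid them by using the fact that the radius is a modulus, so that four point functions can be computed exactly at any value of $\vp$. Together with the symmetries, this turns out to be enough.

The paper is organized as follows. In section \ref{review} we review the Thirring description and the two expansions that we will be using. In section \ref{oneoverk} we derive \eqref{L1}, and check that it reproduces the known two loop $\beta$-functions. In section \ref{finitek} we turn to finite $k$. We classify the operators of dimension up to twelve and fix their coefficients. In section \ref{eps} we apply the result to HP solutions in $6+\epsilon$ dimensions, and in section \ref{discuss} we summarize and list some open problems. Three appendices contain details of the calculations.

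\section{Review}
\label{review}

\subsection{The Thirring description}

Following \cite{CK}, consider the classical bosonic string on $\mathbb{R}^d\times SU(2)_k\times\mathcal N$, where the spectator CFT $\mathcal N$ brings the total central charge to 26.\footnote{The Hagedorn circle is a $\mathbb{Z}_2$ orbifold of $SU(2)_1$. The current bilinears are invariant under this $\mathbb{Z}_2$, so the orbifold does not affect their correlation functions on the sphere. As usual in this context, the unwound tachyon is integrated out at tree level along with the massive modes.} The worldsheet Lagrangian is deformed by
\begin{equation}
\label{Lint}
\cL_{\rm int}=-\phi_{a\bar b}(x)J^a\bar J^{\bar b}\ ,
\end{equation}
where the currents have unit two point functions,
\begin{equation}
\label{OPE}
J^a(z)J^b(0)\sim\frac{\delta^{ab}}{z^2}+i\sqrt{\frac2k}\,\frac{\epsilon^{abc}J^c(0)}{z}\ .
\end{equation}

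We will take $\phi_{a\bar b}$ to be diagonal. This is a consistent truncation for all $k$. Indeed, the group $\mathbb{Z}_2\times\mathbb{Z}_2$ of rotations by $\pi$ about the three axes, acting simultaneously on left and right-movers, projects out the off-diagonal components of $\phi_{a\bar b}$ and all the $SU(2)_L\times SU(2)_R$ gauge fields. The $B$-field on $\mathbb{R}^d$ is odd under worldsheet parity. The non-trivial primaries of the current algebra do not appear in products of currents, and are never sourced. We are left with three scalars, the metric and the dilaton $\Phi$. The residual symmetry permutes the scalars and flips the signs of any two of them.

At leading order in $1/k$, the fields in \eqref{L0} are given by $\tanh\theta_i=2\pi\phi_{ii}$ (no sum). The HP solutions, in which the winding tachyon can be taken to be real, lie in the subspace \eqref{HPfields}. There, the potential \eqref{V} becomes
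\begin{equation}
\label{VHP}
V=\mu\left(\frac12e^{2\vp}\sinh^2\sqrt2\chi-\cosh\sqrt2\chi+1\right)\ ,\qquad \mu\equiv\frac{4}{k\alpha'}\ .
\end{equation}
This is the potential of \cite{CK}, where our $\vp$ and $|\chi|$ are denoted by $\tilde\phi$ and $\rho$. Its restriction to $\theta_1=\theta_2=\theta_3$ goes back to \cite{Kutasov}, and the three field form \eqref{V} is known from the reduction of gravity on $\mathbb{S}^3$ \cite{CLP} and from the $C$-function of the Thirring model \cite{SSS}.

\subsection{Two expansions}

At large $k$, the solutions of \eqref{L0} have $\theta_i$ of order one and $\nabla^2\sim V\sim\mu$. Each additional pair of derivatives, or power of $V$, comes with a factor of $\alpha'$ and is suppressed by $1/k$. Thus, the $1/k$ expansion is the $\alpha'$ expansion on $\mathbb{R}^d\times\mathbb{S}^3$.

At fixed $k$ one can instead expand in scaling dimension, assigning dimension two to $\theta_i$ and one to $\nabla$. The fluctuations of the metric and dilaton are sourced by operators of dimension six, so they have dimension four. In this counting the gravitational part of $\cL_0$ starts at dimension ten, as does $\cL_1$, while $\Delta\cL$ starts at dimension twelve.

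In both expansions the corrections are treated perturbatively, and a correction proportional to the leading equations of motion can be removed by a field redefinition. These equations are
\begin{equation}
\label{eom}
\cE_{mn}\equiv\cR_{mn}+2\nabla_m\nabla_n\Phi-\sum_i\nabla_m\theta_i\nabla_n\theta_i=0\ ,\qquad
\nabla^2_\Phi\theta_i=\frac12\partial_iV\ ,\qquad \nabla_\Phi^2\Phi=\frac12V\ ,
\end{equation}
where $\nabla_\Phi^2=\nabla^2-2\nabla\Phi\cdot\nabla$ and $\partial_i=\partial/\partial\theta_i$. We will use $\simeq$ to denote equality up to such terms and total derivatives. Beyond leading order, the relation between $\theta_i$ and $\phi_{a\bar b}$ depends on the choice of scheme. In our scheme it will remain true that along the line of fixed points $\chi=0$, the radius is $R=R_He^{\vp}$.

\section{The $1/k$ correction}
\label{oneoverk}

To find the $1/k$ correction, we evaluate the order $\alpha'$ action on the deformed three-sphere. Since the truncation to the $\theta_i$ is consistent at leading order, any other mode is sourced at most at order $\alpha'$, and changes the action only at order $\alpha'^2$. It is therefore enough to use the leading order reduction ansatz.

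\subsection{The four derivative action}

The metric and $B$-field can be combined into a frame $(E_A,E_{\bar A})$ for the sum of the tangent and cotangent bundles, with $O(D,D)$ norms $-\delta_{AB}$ and $\delta_{\bar A\bar B}$, respectively. The brackets of the frame fields define a totally antisymmetric three index flux $F$, whose indices can be barred or unbarred. The dilaton enters through one index fluxes $F_A$, $F_{\bar A}$. We rescale the fluxes and the frame derivatives $D_A$, $D_{\bar A}$ by $\sqrt2$ relative to \cite{BFMN}, and sum all repeated indices with Kronecker deltas. It is convenient to define the antisymmetric matrices
\begin{equation}
(\Omega_{\bar A})_{BC}=F_{\bar ABC}\ ,\qquad G_{\bar A\bar B}=D_{\bar A}\Omega_{\bar B}-D_{\bar B}\Omega_{\bar A}+[\Omega_{\bar A},\Omega_{\bar B}]\ ,
\end{equation}
and the inner product $\ip{M}{N}=M_{BC}N_{BC}$.

The result of \cite{MN,BFMN} that we will use is that, up to field redefinitions, the bosonic string action through order $\alpha'$ \cite{MT} is given by
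\begin{equation}
\label{DFT}
\cL=\Lambda-\mathbf R+\frac{\alpha'}{4}\left(\mathbf R^-+\mathbf R^+\right)\ ,
\end{equation}
where
\begin{align}
\label{R0}
\mathbf R={}&2D_AF_A-F_AF_A+\frac16F_{ABC}F_{ABC}-\frac12F_{AB\bar C}F_{AB\bar C}\ ,\\
\label{Rm}
\mathbf R^-={}&-\frac12\ip{G_{\bar A\bar B}}{G_{\bar A\bar B}}+F_{\bar A\bar B\bar C}\Big\langle D_{\bar A}\Omega_{\bar B}+\frac23[\Omega_{\bar A},\Omega_{\bar B}],\Omega_{\bar C}\Big\rangle\nonumber\\
&+F_{A\bar B\bar C}\ip{D_A\Omega_{\bar B}}{\Omega_{\bar C}}+\left(D_{\bar A}F_{\bar B}-F_{C\bar A\bar D}F_{C\bar B\bar D}\right)\ip{\Omega_{\bar A}}{\Omega_{\bar B}}\ .
\end{align}
$\mathbf R^+$ is obtained from $\mathbf R^-$ by exchanging barred and unbarred indices and reversing the sign of the three index flux. Equation \eqref{Rm} is the expression in section 2.3 of \cite{BFMN}, with a total derivative removed. The rearrangement is described in appendix \ref{appA}.

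The constant $\Lambda$ is the usual central charge term \cite{Pol}, through which $\mathcal N$ enters.\footnote{Equivalently, one can work in 26 dimensions and include a linear dilaton in $\mathcal N$. Its slope adds a constant to $F_AF_A$ in \eqref{R0}, and does not appear in \eqref{Rm}.} Since $c_{\mathcal N}=26-d-\frac{3k}{k+2}$,
\begin{equation}
\label{Lambda}
\Lambda=\frac{2}{3\alpha'}\left(d+3+c_{\mathcal N}-26\right)=\frac{4}{\alpha'(k+2)}\ .
\end{equation}

\subsection{The fluxes}

The three-sphere with $H$-flux admits a frame $(T_i,T_{\bar i})$, built out of the left and right invariant vector fields and one-forms, for which the only non-zero fluxes are the constants $F_{ijk}=F_{\bar i\bar j\bar k}=f\epsilon_{ijk}$ \cite{LSW,BPS}. The deformation \eqref{Lint} acts on it by position dependent boosts,
\begin{equation}
E_i=\cosh\theta_i\,T_i+\sinh\theta_i\,T_{\bar i}\ ,\qquad E_{\bar i}=\sinh\theta_i\,T_i+\cosh\theta_i\,T_{\bar i}\ .
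\end{equation}
Define $p_i=\nabla\theta_i$ and
\begin{equation}
\label{hw}
h=f\Big(\prod_i\cosh\theta_i+\prod_i\sinh\theta_i\Big)\ ,\qquad w_i=\partial_ih\ .
\end{equation}
These functions satisfy $\partial_1w_1=h$, $\partial_1w_2=w_3$, and permutations. The boosted fluxes are (with no sum on $i$)
\begin{equation}
\label{fluxint}
F_{ijk}=F_{\bar i\bar j\bar k}=h\,\epsilon_{ijk}\ ,\qquad F_{\bar ijk}=F_{i\bar j\bar k}=w_i\,\epsilon_{ijk}\ ,\qquad F_{mi\bar i}=F_{\bar mi\bar i}=(p_i)_m\ .
\end{equation}
Here $m,n,l,r$ label an orthonormal frame $e_m$ on $\mathbb{R}^d$, and $D_m=D_{\bar m}$ is the derivative along $e_m$. In terms of the spin connection, $\nabla_me_n=\omega_{mnl}e_l$, the remaining fluxes are
\begin{equation}
\label{fluxext}
\begin{gathered}
F_{m\bar n\bar l}=-F_{\bar mnl}=\omega_{mnl}\ ,\qquad F_{\bar m\bar n\bar l}=-F_{mnl}=\omega_{mnl}+\omega_{nlm}+\omega_{lmn}\ ,\\
F_m=F_{\bar m}=2D_m\Phi-\omega_{nmn}\ .
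\end{gathered}
\end{equation}
None of the fluxes depends on the position on the sphere. The operation that takes $\mathbf R^-$ to $\mathbf R^+$ merely reverses the sign of $f$. We will see that $\mathbf R^-$ is even in $f$, so the two are equal.

Plugging the fluxes into $\Lambda-\mathbf R$ gives \eqref{L0}, with $V$ replaced by
\begin{equation}
\label{V0}
V_0=\sum_iw_i^2-h^2+\Lambda\ .
\end{equation}
For $\theta_i=0$, flat space with a constant dilaton must be a solution. The order $\alpha'$ terms vanish at this point, so we must set $f^2=\Lambda$. With this value, \eqref{hw} and \eqref{V0} give
\begin{equation}
\label{V0V}
V_0=\frac{k}{k+2}\,V\ ,\qquad \partial_1V_0=4w_2w_3\ .
\end{equation}
Thus we recover the Lagrangian of \cite{CK}, with the level shifted to $k+2$.

\subsection{The order $\alpha'$ terms}

We next evaluate \eqref{Rm}. For vectors $a,b$, let $a\wedge b$ be the matrix $ab^T-ba^T$, and let $e_1,e_2,e_3$ be the unit vectors along the sphere. The matrix $\Omega_{\bar m}=-\omega_m$ acts only on the $\mathbb{R}^d$ indices, while
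\begin{equation}
\Omega_{\bar1}=p_1\wedge e_1+w_1\,e_2\wedge e_3\ .
\end{equation}
Here and below, cyclic permutations are understood. It follows that
\begin{equation}
\begin{split}
G_{\bar m\bar1}&=(\nabla_mp_1)\wedge e_1+(\nabla_mw_1)\,e_2\wedge e_3\ ,\\
G_{\bar1\bar2}&=[\Omega_{\bar1},\Omega_{\bar2}]=-(p_1\cdot p_2+w_1w_2)\,e_1\wedge e_2-(w_2p_1+w_1p_2)\wedge e_3\ .
\end{split}
\end{equation}
The other ingredients of \eqref{Rm} are
\begin{equation}
\begin{gathered}
\ip{[\Omega_{\bar1},\Omega_{\bar2}]}{\Omega_{\bar3}}=-2\Big(w_1w_2w_3+\cyc w_1\,p_2\cdot p_3\Big)\ ,\\
\ip{\Omega_{\bar1}}{\Omega_{\bar1}}=2(p_1^2+w_1^2)\ ,\qquad F_{C\bar1\bar D}F_{C\bar1\bar D}=p_1^2+w_2^2+w_3^2\ ,
\end{gathered}
\end{equation}
and $\ip{\Omega_{\bar1}}{\Omega_{\bar2}}=\ip{\Omega_{\bar1}}{\Omega_{\bar m}}=0$. The terms in \eqref{Rm} in which both $\Omega$'s, or all of them, carry $\mathbb{R}^d$ indices are computed in appendix \ref{appA}. They add up to $-\frac12\cR_{mnlr}^2$, plus a term proportional to $\cE_{mn}$, \eqref{eom}. Collecting everything, we find
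\begin{equation}
\label{L1raw}
\frac{\alpha'}{4}\left(\mathbf R^-+\mathbf R^+\right)\simeq-\alpha'\left(\frac14\cR_{mnlr}^2+\cB\right)\ ,
\end{equation}
where
\begin{equation}
\label{B}
\begin{split}
\cB=\cyc\Big[&(\nabla_m\nabla_n\theta_1)^2+(\nabla w_1)^2+(p_1\cdot p_2+w_1w_2)^2+(w_2p_1+w_1p_2)^2\\
&+(p_1^2+w_1^2)(p_1^2+w_2^2+w_3^2)+4hw_1\,p_2\cdot p_3\Big]+4hw_1w_2w_3\ .
\end{split}
\end{equation}

\subsection{Field redefinitions}

Most of the terms in \eqref{B} are redundant. To organize them, define
\begin{equation}
\begin{aligned}
K_0&=\cyc(p_1\cdot p_2)^2\ ,&K_1&=h^2\sum_ip_i^2\ ,&K_2&=h\cyc w_1\,p_2\cdot p_3\ ,\\
K_3&=\cyc(w_2^2+w_3^2)\,p_1^2\ ,&K_4&=\cyc w_1w_2\,p_1\cdot p_2\ ,&K_5&=\sum_iw_i^2p_i^2\ ,
\end{aligned}
\end{equation}
as well as $\sigma=\cyc w_1^2w_2^2$ and $\Pi=hw_1w_2w_3$. Integrating by parts twice with the measure $\sqrt g\,e^{-2\Phi}$, and using \eqref{eom} and \eqref{V0V},
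\begin{equation}
\sum_i(\nabla_m\nabla_n\theta_i)^2\simeq\sum_i\Big[(\nabla_\Phi^2\theta_i)^2-(\cR_{mn}+2\nabla_m\nabla_n\Phi)\,p_i^mp_i^n\Big]\simeq4\sigma-2K_0-\sum_i(p_i^2)^2\ .
\end{equation}
Since $\nabla w_1=hp_1+w_3p_2+w_2p_3$, we also have $\sum_i(\nabla w_i)^2=K_1+4K_2+K_3+2K_4$. Thus,
\begin{equation}
\label{B2}
\cB\simeq-K_0+K_1+8K_2+3K_3+6K_4+K_5+7\sigma+4\Pi\ .
\end{equation}

We can still change coordinates on field space. Under $\theta_i\to\theta_i+\alpha'\xi_i(\theta)$, the leading Lagrangian changes by $2\alpha'\cyc(\nabla\xi_1\cdot p_1+2\xi_1w_2w_3)$. The choices $\xi_1=hw_1$ and $\xi_1=w_2w_3$ give, respectively,
\begin{equation}
K_1+2K_2+2K_4+K_5+6\Pi\simeq0\ ,\qquad 2K_2+K_3+2K_4+2\sigma\simeq0\ .
\end{equation}
Subtracting from \eqref{B2} the first of these and three times the second leaves
\begin{equation}
\label{B3}
\cB\simeq-K_0-2K_4+\sigma-2\Pi\ .
\end{equation}

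The potential terms in \eqref{B3} can be expressed in terms of $V_0$. The four combinations $h\pm w_1\pm w_2\pm w_3$ with an even number of minus signs are equal to $fe^{\pm\theta_1\pm\theta_2\pm\theta_3}$, so their product is $\Lambda^2$. Multiplying them out gives $(h^2-\sum_iw_i^2)^2-4\sigma+8\Pi=\Lambda^2$, or
\begin{equation}
2\Pi-\sigma=\frac12\Lambda V_0-\frac14V_0^2\ .
\end{equation}
The term linear in $V_0$ undoes the shift of the level in \eqref{V0V}, since
\begin{equation}
\left(1+\frac{\alpha'\Lambda}{2}\right)V_0=\left(1-\frac{4}{(k+2)^2}\right)V\ .
\end{equation}
In the remaining terms we can replace $V_0$ by $V$, and $2w_1w_2$ by $\frac12\partial_3V$. The Lagrangian \eqref{DFT} then becomes $\cL_0+\cL_1$, with $\cL_1$ given by \eqref{L1}. In terms of the HP fields,
\begin{equation}
\label{L1HP}
\cL_1=\frac{\alpha'}{4}\Big[-\cR_{mnlr}^2-V^2+(\nabla\chi)^4+4(\nabla\vp\cdot\nabla\chi)^2+\partial_\vp V\,(\nabla\chi)^2+2\,\partial_\chi V\,\nabla\vp\cdot\nabla\chi\Big]\ ,
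\end{equation}
where $V$ is the potential \eqref{VHP}.

\subsection{The $\beta$-function}
\label{betasec}

The spacetime Lagrangian contains the RG flow of the Thirring model. To extract it, we use the null backgrounds of \cite{Tseytlin}. Take the metric to be flat and Lorentzian, let $\theta_i$ depend only on $x^+$, and let the dilaton be a function of $x^+$ plus a term linear in $x^-$. All the products $\nabla\theta_i\cdot\nabla\theta_j$ vanish, so the four derivative terms do not contribute to the equations of motion. The equation for $\theta_i$ is first order in $x^+$, which plays the role of RG time. Normalizing this time so that a field of mass $m$ flows with exponent $\alpha'm^2/2$, it reads
\begin{equation}
\beta_i\equiv\frac{d\theta_i}{d\ln\mu_{\rm RG}}=\frac{\alpha'}{4}\,\mathcal G^{ij}\,\partial_j\Big(V-\frac{\alpha'}{4}V^2\Big)\ ,
\end{equation}
where $\mathcal G^{ij}$ is the inverse of the field space metric, $\mathcal G_{11}=1$, $\mathcal G_{12}=\frac{\alpha'}{4}\partial_3V$. In the rest of this subsection we set $f=1$ in \eqref{hw}, and write $U=V/\mu$. Then
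\begin{equation}
\label{beta}
\beta_1=\frac4k\,w_2w_3\left(1-\frac{2U+8w_1^2}{k}\right)+O(k^{-3})\ .
\end{equation}

For $\theta_1=\theta_2$, the two loop $\beta$-functions were computed in \cite{GSSS} from a six dimensional sigma model. To compare, we change scheme by substituting
\begin{equation}
\theta_1\to\theta_1+\frac2k\,w_1(\lambda_2w_2+\lambda_3w_3)\ ,\qquad\lambda_i\equiv-\tanh\theta_i\ .
\end{equation}
For $\lambda_1=\lambda_2=\lambda$, this turns \eqref{beta} into
\begin{equation}
\begin{split}
\beta_1&=\frac4kw_1w_3-\frac{8}{k^2}\Big[Uw_1w_3+w_1^3w_3(3+2\lambda^2+\lambda_3^2)+\lambda_3w_1^3(h+w_3)\Big]\ ,\\
\beta_3&=\frac4kw_1^2-\frac{8}{k^2}w_1^2\Big[U-2\lambda_3w_3(h+w_3)\Big]\ .
\end{split}
\end{equation}
In this subspace $(h,w_1,w_3)=\big(1-\lambda^2\lambda_3,\,-\lambda(1-\lambda_3),\,\lambda^2-\lambda_3\big)\big/\big((1-\lambda^2)\sqrt{1-\lambda_3^2}\,\big)$, and we find
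\begin{equation}
\begin{split}
\frac{d\lambda}{d\ln\mu_{\rm RG}^2}={}&-\frac{2\lambda(\lambda_3-\lambda^2)}{k(1+\lambda_3)(1-\lambda^2)}\\
&-\frac{4\lambda^3(3\lambda^2+4\lambda^4-2\lambda_3-10\lambda^2\lambda_3+5\lambda_3^2-\lambda^2\lambda_3^2+\lambda_3^4)}{k^2(1+\lambda_3)^2(1-\lambda^2)^3}\ ,\\
\frac{d\lambda_3}{d\ln\mu_{\rm RG}^2}={}&-\frac{2\lambda^2(1-\lambda_3)^2}{k(1-\lambda^2)^2}+\frac{8\lambda^2(1-\lambda_3)^2\big(\lambda^4-(3-\lambda_3)\lambda_3\lambda^2+\lambda_3^2\big)}{k^2(1+\lambda_3)(1-\lambda^2)^4}\ .
\end{split}
\end{equation}
These are precisely the $\beta$-functions in section 4 of \cite{GSSS}. This tests the potential and two derivative terms in \eqref{L1HP} to all orders in the fields. The four derivative terms will be tested in the next section.

\section{Finite $k$}
\label{finitek}

In this section we show that $\cL_0+\cL_1+\Delta\cL$ is exact through dimension twelve. We first list the operators that can appear. We then compute three worldsheet quantities exactly in $k$ and $\vp$, show that the Lagrangian reproduces them to the required order, and verify that they leave no freedom. We will not rely on section \ref{oneoverk}, and we set $\alpha'=4$, so that $\mu=1/k$.

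\subsection{The operators}

Consider first operators, other than the Einstein-dilaton term, that contain curvatures or derivatives of $\Phi$. Through dimension twelve they are of two kinds.
\begin{itemize}
\item Terms quadratic in the curvature and $\nabla_m\nabla_n\Phi$. These have dimension twelve, and are only needed to second order in the fluctuations. To that order, integration by parts expresses all of them in terms of $\cR_{mn}$ and $\nabla^2\Phi$. For example, $\cR_{mnlr}^2\simeq4\cR_{mn}^2-\cR^2$.
\item Terms linear in the curvature or $\nabla\Phi$. The curvature multiplies a tensor of dimension at most six made of the scalars, so only $\cR_{mn}$ can appear. $\nabla_m\Phi$ multiplies a vector of dimension at most seven. The invariant vectors of this kind are gradients, up to terms containing $\nabla^2\theta_i$, so the dilaton again enters as $\nabla^2\Phi$.
\end{itemize}
Using \eqref{eom}, and integrating by parts the $\nabla_m\nabla_n\Phi$ that accompanies $\cR_{mn}$, we can trade all these terms for operators made of the scalars alone.

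Modulo total derivatives and terms containing $\nabla^2\theta_i$, a scalar operator with $n$ fields corresponds to a polynomial in the Mandelstam invariants of $n$ massless particles. By symmetry, the three $\theta_i$ appear either all to even powers or all to odd powers. For $n=3$ there are no Mandelstam invariants. For $\theta_1^4$, the polynomials of degree at most two are $1$ and $s^2+t^2+u^2$, and for $\theta_1^2\theta_2^2$ they are $1$, $s$, $s^2$ and $tu$. For $\theta_1^3\theta_2\theta_3$, momentum conservation reduces any linear invariant symmetric in the three $\theta_1$'s to the product of the momenta of $\theta_2$ and $\theta_3$.

Thus, writing $\Theta=\theta_1\theta_2\theta_3$, a basis of interactions is
\begin{equation}
\label{basis}
\begin{array}{ll}
\text{dimension 6:}&\Theta\ ,\\[4pt]
\text{dimension 8:}&\sum\theta_i^4\ ,\quad\sum\theta_i^2\theta_j^2\ ,\\[4pt]
\text{dimension 10:}&\Theta\sum\theta_i^2\ ,\quad\sum\theta_i\theta_j\nabla\theta_i\cdot\nabla\theta_j\ ,\\[4pt]
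\text{dimension 12:}&\sum\theta_i^6\ ,\quad\sum\theta_i^4\theta_j^2\ ,\quad\Theta^2\ ,\quad\Theta\sum(\nabla\theta_i)^2\ ,\\[4pt]
&\sum(\nabla\theta_i)^4\ ,\quad\sum(\nabla\theta_i)^2(\nabla\theta_j)^2\ ,\quad\sum(\nabla\theta_i\cdot\nabla\theta_j)^2\ ,
\end{array}
\end{equation}
where $i\neq j$. In this basis the kinetic term along the line $\theta_1=\theta_2=0$ is $(\nabla\theta_3)^2$. This is the standard kinetic term for the logarithm of the radius of a circle, so $\theta_3$ is the modulus $\vp$. Corrections to this identification are of order $\vp^5$, and will not affect us.

\subsection{Worldsheet data}

For constant $\vp$ and $\chi=0$ the worldsheet theory is solvable. One writes the currents in terms of parafermions and a free boson \cite{ZF}. The deformation changes the radius of the boson, and leaves the parafermions untouched \cite{GK}. The operator $\mathcal O=J^+\bar J^-$ is a pure winding operator for the boson, which contributes $1/k$ to its dimension at $\vp=0$. Hence, at general $\vp$ its dimension is $1+m^2$, where
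\begin{equation}
\label{mass}
m^2=M-\mu\ ,\qquad M\equiv\mu e^{2\vp}\ .
\end{equation}
The field $\chi$ couples to $(\mathcal O+\mathcal O^\dagger)/\sqrt2$, and has mass $m$. For $k=1$, \eqref{mass} is the familiar $m^2=(R^2-R_H^2)/\alpha'^2$.

We will need two four point functions. Denote the momenta by $q_1,\dots,q_4$, and define $s=(q_1+q_2)^2$, $t=(q_1+q_3)^2$, $u=(q_1+q_4)^2$, with $q^2=-m^2$ on shell. Placing the vertex operators at $(z,0,1,\infty)$, both amplitudes take the form
\begin{equation}
\label{VS}
\int d^2z\,|z|^{2a}|1-z|^{2b}|y(z)|^2\ ,\qquad c\equiv-a-b\ .
\end{equation}

The first is $\langle\mathcal O\,\mathcal O^\dagger\,\delta\vp\,\delta\vp\rangle$, where $\delta\vp$ is the fluctuation of the radion, which couples to $J^3\bar J^3$. The charge of $\mathcal O$ under $J^3$ is $\sqrt{2M}$, and the Ward identity gives
\begin{equation}
\label{first}
y=\frac{1}{z^2}+\frac{2M}{1-z}\ ,\qquad(a,b,c)=(s,\,t+m^2,\,u+m^2)\ .
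\end{equation}
The second is $\langle\mathcal O\,\mathcal O\,\mathcal O^\dagger\mathcal O^\dagger\rangle$. At $\vp=0$, \eqref{OPE} implies that for unit normalized $J^\pm$,
\begin{equation}
\langle J^+(z_1)J^+(z_2)J^-(z_3)J^-(z_4)\rangle=\frac{1}{z_{13}^2z_{24}^2}+\frac{1}{z_{14}^2z_{23}^2}-\frac{2\mu}{z_{13}z_{14}z_{23}z_{24}}\ .
\end{equation}
Changing the radius multiplies the full correlator by $|z_{12}z_{34}/(z_{13}z_{14}z_{23}z_{24})|^{4m^2}$. Therefore, in this case
\begin{equation}
\label{second}
y=\frac{1}{(1-z)^2}+1-\frac{2\mu}{1-z}\ ,\qquad(a,b,c)=(s+4m^2,\,t,\,u)\ .
\end{equation}

By eq.\ (6.6.22) of \cite{Pol}, the integral \eqref{VS} is equal to
\begin{equation}
-2\pi\,\hat\Gamma\,\frac{a}{bc}\left(\frac{\int_0^1dz\,z^a(1-z)^by(z)}{\int_0^1dz\,z^a(1-z)^{b-1}}\right)^2\ ,\qquad\hat\Gamma=\frac{\Gamma(1+a)\Gamma(1+b)\Gamma(1+c)}{\Gamma(1-a)\Gamma(1-b)\Gamma(1-c)}\ .
\end{equation}
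We normalize an amplitude as the quartic vertex of the on-shell Euclidean action. All the vertex operators have unit norm, so the two amplitudes share one overall constant, which is fixed by the graviton pole. We find
\begin{align}
\label{A1}
\cA_{\chi\chi\vp\vp}&=2\,\hat\Gamma\,\frac{a}{bc}\left(\frac{bc}{a(1-a)}+2M\right)^2\ ,\\
\label{A2}
\cA_{\chi\chi\chi\chi}&=\sum\hat\Gamma\,\frac{a}{bc}\left(\frac{c}{1-b}+\frac{b}{1-c}-2\mu\right)^2\ .
\end{align}
In \eqref{A1} the variables are those of \eqref{first}. In \eqref{A2} they are those of \eqref{second}, and the sum is over the three cyclic permutations of $(s,t,u)$.

\subsection{Matching}

Assign weight one to $s,t,u$ and $\vp$, and hence to $m^2$. An operator of dimension $\Delta$ first contributes to a four point function at weight $\frac\Delta2-4$, so we need the amplitudes through weight two. Using $\hat\Gamma=1-2\zeta(3)abc+\cdots$, we have
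\begin{align}
\label{A1exp}
\cA_{\chi\chi\vp\vp}&=\left(\frac{2bc}{s}+8M+\frac{8M^2s}{bc}\right)+\big(4bc+8Ms\big)+2\eta s^2+\cdots\ ,\\
\label{A2exp}
\cA_{\chi\chi\chi\chi}&=\sum\frac{a}{bc}(a+2\mu)^2-4\sum a(a+2\mu)+\eta\sum a^2+\cdots\ ,
\end{align}
where the dots have weight at least three, and
\begin{equation}
\label{eta}
\eta=4\mu-8\zeta(3)\mu^2\ .
\end{equation}

We now compare this to $\cL_0+\cL_1+\Delta\cL$. For constant $\vp$, neither $\cL_1$ nor $\Delta\cL$ contains terms of order $\chi^0$ or $\chi^2$. Thus the radion potential is flat, and \eqref{VHP} gives the exact mass \eqref{mass}. The amplitudes are computed in appendix \ref{appB}. In each of \eqref{A1exp} and \eqref{A2exp}, the first group of terms is reproduced by $\cL_0$, the second by one insertion of $\cL_1$, and the third by $\Delta\cL$, \eqref{DL}. Diagrams with more insertions have weight at least three.

The agreement of the second group holds exactly in $\vp$. It involves every term in \eqref{L1HP}, and provides another check of section \ref{oneoverk}.

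It remains to show that these data determine the Lagrangian. Suppose that the exact Lagrangian differs from ours, and that the first difference has dimension at most twelve. We can take it to be a combination of the operators \eqref{basis} of that dimension, and eliminate them in turn.
\begin{itemize}
\item $\sum\theta_i^4$ and $\sum\theta_i^6$ would give a potential to $\vp$ at $\chi=0$.
\item $\Theta$, $\sum\theta_i^2\theta_j^2$, $\Theta\sum\theta_i^2$ and $\sum\theta_i^4\theta_j^2$ would shift $m^2$ by multiples of $\vp$, $\vp^2$, $\vp^3$ and $\vp^4$, respectively. The remaining operators do not affect the mass.
\item $\sum\theta_i\theta_j\nabla\theta_i\cdot\nabla\theta_j$ would shift $\cA_{\chi\chi\vp\vp}$ by a multiple of $s$.
\item $\Theta\sum(\nabla\theta_i)^2$, $\sum(\nabla\theta_i)^2(\nabla\theta_j)^2$ and $\sum(\nabla\theta_i\cdot\nabla\theta_j)^2$ would shift $\cA_{\chi\chi\vp\vp}$ by multiples of $\vp s$, $s(s+2m^2)$ and $b^2+c^2$. These are linearly independent.
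\item The last two operators, $\sum(\nabla\theta_i)^4$ and $\Theta^2$, do not contribute to $\cA_{\chi\chi\vp\vp}$. They would shift $\cA_{\chi\chi\chi\chi}$ by multiples of $s^2+t^2+u^2-4m^4$ and $\vp^2$, which are again independent.
\end{itemize}
All the coefficients must therefore vanish, which is what we wanted to show.

Restoring $\alpha'$, the scalar terms of dimension six, eight and ten in the HP sector are
\begin{equation}
\label{HPexp}
\begin{split}
\cL^{(6)}&=(\nabla\vp)^2+(\nabla\chi)^2+2\mu\vp\chi^2\ ,\\
\cL^{(8)}&=\mu\left(2\vp^2\chi^2+\frac12\chi^4\right)\ ,\\
\cL^{(10)}&=\frac{4\mu}{3}\vp\chi^2(\vp^2+\chi^2)+\frac2k\chi^2(\nabla\chi)^2+\frac8k\vp\chi\,\nabla\vp\cdot\nabla\chi\ .
\end{split}
\end{equation}
For $k=1$ one has $\mu=R_H^2/\alpha'^2$, and the first two lines are the known Lagrangians \cite{HP,BZ,BCK2}. The third line is new, as are the dimension twelve terms, which follow by expanding \eqref{VHP}, \eqref{L1HP} and \eqref{DL}. In particular, this fixes the quintic and sextic coefficients left open in section 6 of \cite{CK}. It was suggested there that at finite $k$ the kinetic term of $\chi$ is independent of $\vp$. In our parametrization this is true at $\chi=0$, to the order we are working, but for $\chi\neq0$ the metric mixes the two fields.

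\section{HP solutions in $6+\epsilon$ dimensions}
\label{eps}

In $d=6+\epsilon$ there is an HP solution at the Hagedorn temperature, with $\theta_1=\theta_2=\theta_3\equiv\theta$ of order $\epsilon$ \cite{BCK2}. In this section we use the dimension ten terms to compute the first correction to its thermodynamics. We focus on the ratio $S/\beta F$ of the entropy to the on-shell action, which is independent of the string coupling and of field redefinitions.

The free energy is $F=\Omega_{d-1}I/16\pi G_N$, where $I=\int dr\,r^{d-1}\sqrt{g_{rr}}\,e^{-2\Phi}\cL$ and $\Phi(\infty)=0$. For general $k$ we define the temperature by $\beta=\beta_He^{\vp_\infty}$, as in \cite{CK}. The derivative of the on-shell action with respect to $\vp_\infty$ is a boundary term, so $S=(\beta\partial_\beta-1)\beta F$ gives
\begin{equation}
\label{SF}
\frac{S}{\beta F}=\frac{2Q}{I}\ ,\qquad Q=\lim_{r\to\infty}r^{d-1}\theta'(r)\ .
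\end{equation}

Through dimension ten, the scalar Lagrangian is $3(1+\frac8k\theta^2)(\nabla\theta)^2+\mu(4\theta^3+6\theta^4+8\theta^5)$. Setting $\theta=-\psi+\frac{4}{3k}\psi^3$ turns it into
\begin{equation}
3(\nabla\psi)^2+\mu\left(-4\psi^3+6\psi^4-8\gamma\psi^5\right)\ ,\qquad\gamma=1-\frac2k\ .
\end{equation}
Note that the quintic coupling has opposite signs at $k=1$ and at large $k$. Now write $\psi=\psi_0v(x)$, with $x=r/\ell$ and $\mu\psi_0\ell^2=12$. Then $I=\psi_0^2\ell^{d-2}\hat I$, where
\begin{equation}
\label{Ihat}
\hat I=\int dx\,x^{d-1}\left(3v'^2-48v^3\right)+72\psi_0P_4+\psi_0^2\big(\hat I_g-96\gamma P_5\big)+\cdots\ ,\qquad P_n=\int dx\,x^{d-1}v^n\ .
\end{equation}
$\hat I_g$ is the contribution of the back-reaction of the metric and dilaton, which also first appears at dimension ten.

Under the scaling $\psi(r)\to\xi^2\psi(\xi r)$, accompanied by the corresponding scaling of the gravitational fields, a term of dimension $\Delta$ in the action is multiplied by $\xi^{\Delta-d}$. The action of a solution is stationary, so
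\begin{equation}
\label{virial}
\epsilon\hat I=144\psi_0P_4+4\psi_0^2\big(\hat I_g-96\gamma P_5\big)+O(\epsilon^3)\ .
\end{equation}
This relation will give us $\psi_0$ to second order in $\epsilon$ from the first order profile.

The equation of motion is $\nabla^2v=-24v^2+48\psi_0v^3+O(\epsilon^2)$. At leading order its solution is \cite{BCK1}
\begin{equation}
v=z^2\ ,\qquad z\equiv\frac{1}{1+x^2}\ ,
\end{equation}
for which $\hat I=2/5$, $P_4=1/210$ and $P_5=1/504$. Equation \eqref{virial} then gives $\psi_0=7\epsilon/12$, in agreement with \cite{BCK2}, and $I=288/(5\mu^2)$ reproduces the limiting free energy found in \cite{BW}.

At the next order we write $v=z^2+\epsilon v_1$, and find
\begin{equation}
\label{v1eq}
\left(\partial_x^2+\frac5x\partial_x+48z^2\right)v_1=4z^3+28z^6\ .
\end{equation}
The operator on the left maps $z^n$ to $4n(n-2)z^{n+1}+4(3-n)(n+4)z^{n+2}$. Using this and its derivative with respect to $n$, one can check that \eqref{v1eq} is solved by
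\begin{equation}
\label{v1}
v_1=\frac12(z^2-2z^3)\ln z+\frac{13}{12}z^2-\frac78z^4\ .
\end{equation}
The regular homogeneous solution, $z^2-2z^3$, can be absorbed in the definition of $\psi_0$. At large $x$, \eqref{v1} gives $v\to(1+\frac{13}{12}\epsilon)x^{-4-\epsilon}$, so
\begin{equation}
\label{Q}
Q=\psi_0\ell^{d-2}\left(4+\frac{16}{3}\epsilon\right)\ .
\end{equation}
The remaining integrals are evaluated in appendix \ref{appC}. To the order we need,
\begin{equation}
\label{ints}
\hat I=\frac25\left(1+\frac74\epsilon\right)\ ,\qquad P_4=\frac{1}{210}\left(1+\frac{4453}{1680}\epsilon\right)\ ,\qquad\hat I_g=-\frac{2}{175}\ .
\end{equation}
Plugging them into \eqref{virial} gives
\begin{equation}
\psi_0=\frac{7\epsilon}{12}\left[1+\left(\frac{35}{54}\gamma-\frac{4343}{5040}\right)\epsilon+O(\epsilon^2)\right]\ ,
\end{equation}
and \eqref{SF} becomes
\begin{equation}
\label{result}
\frac{S}{\beta F}\bigg|_{\beta=\beta_H}=\frac{240}{7\epsilon}+\frac{400}{9k}-\frac{3071}{441}+O(\epsilon)\ .
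\end{equation}

Both terms of order $\epsilon^0$ in \eqref{result} are exact in $k$. The leading Lagrangian \eqref{L0} gives only the $k$ independent one, $-3071/441\approx-7.0$. For the bosonic string, $k=1$, their sum is $16529/441\approx37.5$. Thus, the large $k$ approximation gives the leading term of \eqref{result} exactly, but gives the wrong sign for the first correction at $k=1$. Including $\cL_1$ makes this correction exact as well.

\section{Summary and discussion}
\label{discuss}

We set out to answer two questions about the large $k$ description of HP backgrounds:
\begin{itemize}
\item What is the first correction to the Lagrangian of \cite{CK}?
\item What does the $1/k$ expansion say about the physical theory, which has $k=1$?
\end{itemize}
The answer to the first is \eqref{L1}. It holds to all orders in the fields, and contains no new function beyond the leading order potential. We checked it against the two loop $\beta$-functions of \cite{GSSS}, the exact mass of $\chi$, and two four point functions at arbitrary radius.

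The answer to the second is that, at low scaling dimension, the $1/k$ expansion terminates. $\cL_0$ is exact through dimension eight, $\cL_0+\cL_1$ through dimension ten, and the single additional operator \eqref{DL} completes the Lagrangian through dimension twelve. The origin of this behavior is visible in \eqref{A1} and \eqref{A2}. Correlators of currents are polynomials in $1/k$, and the higher powers of $1/k$ enter the contact terms only together with additional momenta.

Our results do not give control over $d=7$ at $k=1$. Setting $\epsilon=1$ in \eqref{result}, the correction is as large as the leading term. The dimension twelve Lagrangian contains all the information needed for the next term in \eqref{result}, but we have not computed it.

At large $k$, one can use \eqref{L1} for any $d$. In particular, the $1/k$ correction to the free energy of any regular solution in \cite{CK2}, at fixed $\vp_\infty$, is obtained by evaluating the integral of $\sqrt g\,e^{-2\Phi}\cL_1$ on that solution. This requires numerical work, which we have not done. The solutions of \cite{CK2} become singular at $d_c\approx7.17$, where $\theta(0)\to-\infty$. In this limit $\alpha'V\approx-\frac{3}{2k}e^{2|\theta|}$, and \eqref{L1} becomes comparable to \eqref{L0} when $e^{2|\theta(0)|}\sim k$. Thus, for any finite $k$, the expansion breaks down before the singularity is reached, and the fate of the solutions there remains open.

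Finally, we have restricted attention to the bosonic string and to diagonal couplings. Configurations that carry $SU(2)_L\times SU(2)_R$ currents would require the gauge fields as well. It would also be interesting to repeat the analysis of section \ref{finitek} for the type II string. There the first $\alpha'$ correction to the spacetime action is of order $\alpha'^3$, so one expects $\cL_0$ to be accurate to a higher order than in the bosonic case.

\appendix

\section{The flux action}
\label{appA}

The expression for $\mathcal R^{(-)}$ in section 2.3 of \cite{BFMN} is written in terms of projectors $P$, $\bar P$. In our frame, $P$ is $-\delta$ on unbarred indices and $\bar P$ is $\delta$ on barred ones. Let $S_{\bar A\bar B}=\ip{\Omega_{\bar A}}{\Omega_{\bar B}}$. The terms that contain a second derivative of a flux or a one index flux, together with $-\ip{D_{\bar A}\Omega_{\bar A}}{D_{\bar B}\Omega_{\bar B}}$, add up to
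\begin{equation}
\label{regroup}
-(D_{\bar A}-F_{\bar A})(D_{\bar B}-F_{\bar B})S_{\bar A\bar B}+\ip{D_{\bar B}\Omega_{\bar A}}{D_{\bar A}\Omega_{\bar B}}+(D_{\bar A}F_{\bar B})S_{\bar A\bar B}\ .
\end{equation}
The first term is a total derivative. The other two terms quadratic in first derivatives are equal by the strong constraint, and give $-\ip{D_{\bar A}\Omega_{\bar B}}{D_{\bar A}\Omega_{\bar B}}$. The second of the three terms cubic in the fluxes is $-2\ip{D_{\bar A}\Omega_{\bar B}}{[\Omega_{\bar A},\Omega_{\bar B}]}$, and the first two quartic terms give $-\frac12\ip{[\Omega_{\bar A},\Omega_{\bar B}]}{[\Omega_{\bar A},\Omega_{\bar B}]}$. Together with the second term of \eqref{regroup}, these form $-\frac12\ip{G_{\bar A\bar B}}{G_{\bar A\bar B}}$. The remaining terms appear unchanged in \eqref{Rm}. The coefficient in \eqref{DFT} corresponds to the bosonic string values $a=b=-\alpha'$ of the parameters of \cite{BFMN}.

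We next evaluate the part of \eqref{Rm} in which all the $\Omega$'s have $\mathbb{R}^d$ indices. We drop the bars and define $c_{mnl}=\omega_{mnl}-\omega_{nml}$, so that $[D_m,D_n]=c_{mnl}D_l$. The curvature of the spin connection is, up to a sign, $G_{mn}-c_{mnl}\Omega_l$. Hence
\begin{equation}
-\frac12\ip{G_{mn}}{G_{mn}}=-\frac12\cR_{mnlr}^2-c_{mnl}\ip{G_{mn}}{\Omega_l}+\frac12c_{mnl}c_{mnr}S_{lr}\ .
\end{equation}
From \eqref{fluxext}, $F_{\bar m\bar n\bar l}=c_{mnl}+\omega_{lmn}$, and the totally antisymmetric part of $c_{mnl}$ is $\frac23F_{\bar m\bar n\bar l}$. The commutator terms in \eqref{Rm} therefore cancel. The terms of the form $\ip{D_m\Omega_n}{\Omega_l}$ have coefficient
\begin{equation}
-2c_{mnl}+(c_{mnl}+\omega_{lmn})+\omega_{mnl}=\omega_{nml}+\omega_{lmn}\ ,
\end{equation}
and add up to $\omega_{nml}D_mS_{nl}$. After an integration by parts, we are left with $-\frac12\cR_{mnlr}^2$ and
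\begin{equation}
\Big[-(D_m-F_m)\omega_{nml}+D_nF_l+\frac12c_{mrn}c_{mrl}-\omega_{mnr}\omega_{mlr}-\sum_i(p_i)_n(p_i)_l\Big]S_{nl}\ .
\end{equation}
The dilaton terms in the square brackets give $2\nabla_n\nabla_l\Phi$. The terms made of the spin connection alone give
\begin{equation}
D_m\omega_{nlm}-D_n\omega_{mlm}+\omega_{nlm}\omega_{rmr}-\omega_{mrn}\omega_{rml}=\cR_{nl}\ .
\end{equation}
Thus the bracket is $\cE_{nl}$, as stated in section \ref{oneoverk}.

\section{Four point functions in the effective theory}
\label{appB}

In this appendix $\alpha'=4$. Expanding \eqref{VHP} around a constant $\vp$,
\begin{equation}
V=m^2\chi^2+2M\chi^2\delta\vp+2M\chi^2\delta\vp^2+\left(\frac{2M}{3}-\frac\mu6\right)\chi^4+\cdots\ .
\end{equation}
Let $\tau_{mn}=\sum_i\nabla_m\theta_i\nabla_n\theta_i$, with trace $\tau$, and $\hat\Phi=\Phi-\frac14\delta g_{mm}$. The gravitational fields couple linearly through $-\delta g_{mn}\tau_{mn}-2\hat\Phi(\tau+V)$. In de Donder gauge, \eqref{eom} gives $\nabla^2\delta g_{mn}=-2\tau_{mn}$ and $\nabla^2\hat\Phi=\frac12(\tau+V)$. Integrating them out leaves half the linear coupling,
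\begin{equation}
\label{exch}
-\tau_{mn}\frac{1}{-\nabla^2}\tau_{mn}+\frac12(\tau+V)\frac{1}{-\nabla^2}(\tau+V)\ .
\end{equation}
For a pair of on-shell particles with total momentum squared $s$, the vertex of $\tau+V$ is $-s$.

\subsection*{The contribution of $\cL_0$}

For $\cA_{\chi\chi\vp\vp}$, \eqref{exch} gives $(s^2-b^2-c^2)/s=2bc/s$. The contact term is $8M$, and the exchange of $\chi$ gives $-8M^2(1/b+1/c)=8M^2s/bc$. Their sum is the first group in \eqref{A1exp}.

For $\cA_{\chi\chi\chi\chi}$, the contact term and the exchanges of the radion and the gravitational fields give
\begin{equation}
\label{chi4lead}
16M-4\mu+\sum\frac{2(t+2m^2)(u+2m^2)-8M^2}{s}\ .
\end{equation}
To compare to \eqref{A2exp}, use $a/bc=-1/t-1/u$ and collect the terms multiplying $1/s$. The first group in \eqref{A2exp} becomes
\begin{equation}
-\sum\frac{(2M+t+2m^2)^2+(2M+u+2m^2)^2}{s}\ ,
\end{equation}
which is equal to \eqref{chi4lead}, since $s+t+u=-4m^2$ and $m^2=M-\mu$.

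\subsection*{The contribution of $\cL_1$}

To first order in $\cL_1$, we evaluate it on the solution of \eqref{eom}. Using $\nabla^m\tau_{mn}=\frac12\nabla_n(\tau+V)$, one finds $\cR_{mn}^2\simeq\tau_{mn}^2-V\tau$ and $\cR=\tau-V$, so that $\cR_{mnlr}^2\simeq4\tau_{mn}^2-(\tau+V)^2$. The last term in \eqref{L1HP} contains the cubic vertex $2m^2\nabla\chi^2\cdot\nabla\delta\vp$. Since $\nabla^2\delta\vp=M\chi^2$, it is equivalent to $-2m^2M\chi^4$. The quartic terms are therefore
\begin{equation}
\begin{split}
\cL_1\simeq{}&-4\tau_{mn}^2+(\tau+V)^2-m^4\chi^4+(\nabla\chi)^4+4(\nabla\chi\cdot\nabla\delta\vp)^2\\
&+2M\chi^2(\nabla\chi)^2+2M\nabla\chi^2\cdot\nabla\delta\vp^2-2m^2M\chi^4\ .
\end{split}
\end{equation}
Their contribution to $\cA_{\chi\chi\vp\vp}$ is $-2(b^2+c^2)+2s^2+8Ms=4bc+8Ms$, which is the second group in \eqref{A1exp}.

The terms with four $\chi$'s are $-2(\nabla\chi)^4+2(m^2+M)\chi^2(\nabla\chi)^2-2m^2M\chi^4$. The on-shell vertices are
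\begin{equation}
\chi^4\to24\ ,\qquad\chi^2(\nabla\chi)^2\to-8m^2\ ,\qquad(\nabla\chi)^4\to2\sum s^2-8m^4\ ,
\end{equation}
and the total is $-4\sum s^2-64m^2M$. Since $\sum a=8m^2$ and $\sum a^2=\sum s^2+16m^4$, this is the second group in \eqref{A2exp}.

The only vertices of $\cL_1$ that can appear twice in a four point tree diagram are the cubic vertex above and the correction to the graviton propagator. In both cases the resulting diagram has weight three.

\subsection*{The contribution of $\Delta\cL$}

For $\alpha'=4$, the coefficient in \eqref{DL} is $2\eta$. Defining $Y=(\nabla\chi)^2+m^2\chi^2$, the quartic terms are
\begin{equation}
\Delta\cL=2\eta\left[Y(\nabla\delta\vp)^2+\frac14Y^2+\frac12m^2\chi^2Y\right]\ .
\end{equation}
The first gives $2\eta s^2$. The other two give $\eta\left(\sum s^2+16m^4\right)=\eta\sum a^2$. These are the last terms in \eqref{A1exp} and \eqref{A2exp}.

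\section{Integrals for the $\epsilon$ expansion}
\label{appC}

Define $\langle\cdots\rangle=\int_0^\infty dx\,x^5(\cdots)=\frac12\int_0^1dz\,(1-z)^2z^{-4}(\cdots)$. Then
\begin{equation}
\begin{gathered}
\langle z^n\rangle=\frac{1}{(n-1)(n-2)(n-3)}\ ,\qquad\langle z^n\ln z\rangle=-\langle z^n\rangle\,(H_{n-1}-H_{n-4})\ ,\\
\langle z^n\ln x\rangle=\frac12\langle z^n\rangle\,(H_2-H_{n-4})\ ,
\end{gathered}
\end{equation}
where $H_n$ are the harmonic numbers. In $6+\epsilon$ dimensions the measure has an extra factor of $1+\epsilon\ln x$.

The first term of \eqref{Ihat} is stationary at $v=z^2$, where its integrand is $48(z^5-2z^6)$. Thus $v_1$ does not contribute to $\hat I$ at order $\epsilon$, and
\begin{equation}
\hat I=48\big\langle(z^5-2z^6)(1+\epsilon\ln x)\big\rangle+42\epsilon\langle z^8\rangle=\frac25+\frac\epsilon2+\frac\epsilon5\ .
\end{equation}
Similarly, $P_4=\langle z^8\rangle+\epsilon\big(4\langle z^6v_1\rangle+\langle z^8\ln x\rangle\big)$, with
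\begin{equation}
210\,\langle z^6v_1\rangle=-\frac{107}{420}+\frac{365}{1344}+\frac{13}{12}-\frac{35}{96}=\frac{4943}{6720}\ ,\qquad210\,\langle z^8\ln x\rangle=-\frac{7}{24}\ .
\end{equation}
As a check of \eqref{v1}, the same formulae give $P_2=\frac16+\frac{29}{120}\epsilon$ and $P_3=\frac{1}{60}+O(\epsilon)$. The integral of the equation of motion, $Q=\psi_0\ell^{d-2}(24P_2-48\psi_0P_3)$, then agrees with \eqref{Q}.

The back-reaction $\hat I_g$ is the integral of \eqref{exch} over the $d=6$ solution. In the rescaled variables, $V=-48z^6$ and $\tau_{mn}=\tau\,\hat x_m\hat x_n$, with $\tau=48x^2z^6$. The trace of $\tau_{mn}$ has angular momentum $l=0$ and its traceless part has $l=2$. For a source with radial profile $\rho$ and angular momentum $l$, the radial Green's function gives
\begin{equation}
\Big\langle\rho\,\frac{1}{-\nabla^2}\,\rho\Big\rangle_l=\int_0^\infty\frac{dx}{x^{5+2l}}\left(\int_0^xdx'\,x'^{\,5+l}\rho\right)^2\equiv N_l[\rho]\ .
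\end{equation}
In terms of $y=1-z$, the inner integrals that we need are
\begin{equation}
\int_0^xx^5(\tau+V)=-8y^3+18y^4-\frac{48}{5}y^5\ ,\qquad\int_0^xx^5\tau=6y^4-\frac{24}{5}y^5\ ,\qquad\int_0^xx^7\tau=\frac{24}{5}y^5\ .
\end{equation}
They give $N_0[\tau+V]=1/25$, $N_0[\tau]=13/175$ and $N_2[\tau]=4/175$. Therefore,
\begin{equation}
\hat I_g=\frac12N_0[\tau+V]-\frac16N_0[\tau]-\frac56N_2[\tau]=-\frac{2}{175}\ .
\end{equation}

\end{document}
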